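\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\pbar}{\overline{p}}

\title{Who Gains When the Box Is Banned?\\
Qualification, Hiring, and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
``Ban the Box'' rules keep an applicant's criminal record from an employer.
Patty and Penn showed that, when applicants choose whether to become qualified,
such a rule can help both sides of the market, hurt both, or help either one at
the other's expense. This article gives a short, self-contained proof of their
entire classification, including the characterization and Pareto ranking of
equilibria on which it rests. The proof uses one observation throughout: each
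side's equilibrium payoff is a strictly increasing function of a single number
chosen by the other side. Workers' preferences over the ban then require no
calculation, and the employer's follow from a function with one kink or one
jump. The proof covers all boundary cases and gives the exact size of the
employer's gain or loss.
\end{abstract}

\section{Introduction}

An employer who cannot tell two groups of applicants apart must hold them to the
same standard. This is the appeal of ``Ban the Box'' (BTB) policies. Applicants
anticipate the standard when they decide whether to acquire skills, however, so
a ban can also change who is qualified. \citet{PP} work out the consequences in
a model of hiring with moral hazard. Their main result is a classification of
who gains and who loses, and its most striking case is that the employer and the
applicant can both gain.\footnote{The classification is stated in their
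Propositions 2--6 and Corollaries 1--3, and it depends on their Proposition 1.
All result numbers, and all comments on wording, refer to the arXiv version of
August 2022.}

Their proof solves the game in six parameter regions, calculates expected
payoffs for the different kinds of equilibria, and compares these payoffs in a
separate argument for each proposition. This article reaches the same
conclusions in three steps.
\begin{enumerate}
\item In equilibrium, the employer's payoff depends only on the qualification
rate, and a worker's payoff depends only on the hiring rate. Both are strictly
increasing (Lemma \ref{L}).
\item One equilibrium maximizes both rates at once, so it is everyone's favorite
(Proposition \ref{P:top}).
\item BTB replaces two groups by their average. Its effects can therefore be
read from a single table (Theorem \ref{T}).
\end{enumerate}

\subsection{Related Models}

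The model and the classification are due to \citet{PP}, and theirs is the only
earlier proof I know.\footnote{The online appendix to the journal version
retains the six-region proof of their Proposition 1.} They build on the theory
of statistical discrimination begun by \citet{Phelps} and \citet{Arrow}.
\citet{CL} describe equilibrium by an investment rate and a hiring standard, as
I do, and show that their equilibria are Pareto ranked. \citet{Onuchic} surveys
later work.

The ideas used below are familiar from other settings. Ranking equilibria
through positive spillovers appears in \citet{CJ} and \citet{MR}. Those papers
concern strategic complements, whereas here more generous hiring can discourage
qualification, so I verify directly that a greatest equilibrium exists. Reading
the value of information from the curvature of a payoff function is the method
of \citet{AM} and \citet{KG}, and \citet{CE} use related reasoning to study
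discrimination. Finally, Patty and Penn themselves use the players' indifference
to evaluate the mixed equilibrium. Lemma \ref{L} extends that shortcut to every
equilibrium. No result from any of these papers is assumed.

\section{A Hiring Model with Moral Hazard}

\paragraph{The Worker.} A worker belongs to group 1 with probability
$\gamma\in(0,1)$ and to group 2 otherwise. In group $g$, her privately known
cost $c$ is $c_L$ with probability $p_g$ and $c_H$ otherwise. The number $p_g$
is the group's \textbf{potential}, and $0<p_2\le p_1<1$. Knowing $g$ and $c$,
she chooses whether to become qualified ($q=1$) or not ($q=0$).

\paragraph{The Employer.} The employer sees a test result $\theta$ and chooses
whether to hire ($h=1$) or not ($h=0$). With probability $\phi_q\in(0,1)$ the
test reveals $q$, returning $\theta=3$ if $q=1$ and $\theta=1$ if $q=0$.
Otherwise it returns the garbled result $\theta=2$.

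\paragraph{Payoffs.} The worker receives $wh-cq$ and the employer receives
$(Bq-w)h$, where $0<c_L<w<c_H$ and $B>w$. The solution concept is sequential
equilibrium \citep{KW}.

\paragraph{The Box.} The employer observes $g$ when the box is present, and not
when it is banned. Call the workers whom he cannot distinguish before the test a
\textbf{pool}. With the box there are two pools, which play separate games with
potentials $p_1$ and $p_2$. Under BTB there is one pool, with potential
\[
\pbar=\gamma p_1+(1-\gamma)p_2 .
\]

\subsection{Equilibrium Analysis}

Fix a pool with potential $p$. Its \textbf{qualification rate} is $x=\Pr[q=1]$,
and its \textbf{hiring rate} is $\eta=\Pr[h=1\mid\theta=2]$. Write
$z^+=\max\{z,0\}$ and define
\begin{gather*}
a=(B-w)\phi_1,\qquad b=(B-w)(1-\phi_1)+w(1-\phi_0),\qquad
p^*=\frac{w(1-\phi_0)}{b},\\
k=\frac{c_L}{w},\qquad \Delta(\eta)=(1-\eta)\phi_1+\eta\phi_0-k .
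\end{gather*}
Then $a,b>0$ and $k,p^*\in(0,1)$. The number $p^*$ is Patty and Penn's hiring
threshold $p_E^*$. A potential is \textbf{high} if it is at least $p^*$, and
\textbf{low} otherwise. When $\phi_0\ne\phi_1$, let
$\eta_M=(\phi_1-k)/(\phi_1-\phi_0)$ be the root of $\Delta$. All proofs are in
Appendix \ref{A}.

\begin{lemma}\label{L}
The equilibrium rates are the pairs $(x,\eta)\in[0,p]\times[0,1]$ such that
\begin{align}
x>0&\Rightarrow\Delta(\eta)\ge0, & x<p&\Rightarrow\Delta(\eta)\le0,
\tag{W}\label{W}\\
\eta>0&\Rightarrow x\ge p^*, & \eta<1&\Rightarrow x\le p^*.
\tag{E}\label{E}
\end{align}
In equilibrium, the employer and a worker with cost $c$ receive, respectively,
\[
V(x)=ax+b(x-p^*)^+,\qquad
v_c(\eta)=\max\{w(1-\phi_0)\eta,\; w\phi_1+w(1-\phi_1)\eta-c\}.
\]
Both functions are strictly increasing, and neither depends on the pool.
\end{lemma}

From now on I identify an equilibrium with its pair of rates. The first
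proposition is Patty and Penn's Proposition 1. Their probability $\chi$ that a
low-cost worker qualifies is $x/p$.

\begin{proposition}\label{P:all}
Suppose $p\ne p^*$ and $k\notin\{\phi_0,\phi_1\}$. The equilibria are exactly
\[
\begin{array}{ll}
(0,0) & \text{if } \phi_1<k,\\
(p,0) & \text{if } \phi_1>k \text{ and } p<p^*,\\
(p,1) & \text{if } \phi_0>k \text{ and } p>p^*,\\
(p^*,\eta_M) & \text{if $k$ lies between $\phi_0$ and $\phi_1$, and } p>p^*.
\end{array}
\]
Thus there are several only when $p>p^*$ and $\phi_0>k>\phi_1$. The employer and
both types of worker then strictly prefer $(p,1)$ to $(p^*,\eta_M)$, and
$(p^*,\eta_M)$ to $(0,0)$.
\end{proposition}

Call an equilibrium \textbf{greatest} if no equilibrium has a larger $x$ or a
larger $\eta$. The next result holds for all parameter values, ties included.

\begin{proposition}\label{P:top}
Every pool has a greatest equilibrium, given in Table \ref{Tab}.
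\end{proposition}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
\textsc{Test} & \textsc{Definition} & $p<p^*$ & $p\ge p^*$\\
\hline
Uninformative          & $\phi_0,\phi_1<k$    & $(0,0)$ & $(0,0)$\\
Uniformly informative  & $\phi_0,\phi_1\ge k$ & $(p,0)$ & $(p,1)$\\
Positively informative & $\phi_1\ge k>\phi_0$ & $(p,0)$ & $(p^*,\eta_M)$\\
Negatively informative & $\phi_0\ge k>\phi_1$ & $(0,0)$ & $(p,1)$\\
\hline
\end{tabular}
\caption{The Greatest Equilibrium $(x,\eta)$ of a Pool\label{Tab}}
\end{table}

By Lemma \ref{L}, the greatest equilibrium Pareto dominates every other. It is
therefore the Pareto efficient equilibrium that Patty and Penn select.

\section{Banning the Box}

Now compare the greatest equilibria with and without the box. Let $G$ be the
employer's expected gain from BTB, and define
\[
m=\min\{\gamma(p_1-p^*),\,(1-\gamma)(p^*-p_2)\},\qquad
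p^\circ=\frac{b\,p^*}{a+b}=\frac{w(1-\phi_0)}{B-w\phi_0}<p^* .
\]

\begin{theorem}\label{T}
If the test is uninformative, or if $p_1$ and $p_2$ are both high or both low,
then play with the box remains a greatest equilibrium under BTB, and no payoff
changes. In every other case $p_2<p^*\le p_1$, and the following hold.
\begin{enumerate}
\item \textup{\textbf{Workers.}} If $\pbar$ is high, BTB leaves group 1's
payoffs unchanged and raises those of both types in group 2. If $\pbar$ is low,
it leaves group 2's payoffs unchanged and lowers those of both types in group 1.
These changes are strict, except that they vanish when $\phi_1=k>\phi_0$.
\item \textup{\textbf{The employer.}} The gain $G$ is
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|}
\hline
\text{Test} & \pbar<p^* & \pbar\ge p^*\\
\hline
\text{Uniformly informative}  & -bm & -bm\\
\text{Positively informative} & am  & am\\
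\text{Negatively informative} & -\gamma(a+b)(p_1-p^\circ)
                              & (1-\gamma)(a+b)(p_2-p^\circ)\\
\hline
\end{array}
\]
Here $p_1>p^\circ$, and $m\ge0$ with equality only when $p_1=p^*$.
\end{enumerate}
\end{theorem}

\section{BTB and Social Welfare}

The first sentence of Theorem \ref{T} gives Patty and Penn's Corollaries 1 and
2. Their other results are the signs in the rest of the theorem. Suppose
$p_2<p^*<p_1$, and leave ties to Remark \ref{R}.

\paragraph{Uniformly Informative Tests.} The employer loses from BTB. Group 2
gains if $\pbar$ is high, and group 1 loses if it is low (their Corollary 3).

\paragraph{Positively Informative Tests.} The employer gains. If $\pbar$ is low,
group 1 loses (their Proposition 2). If $\pbar$ is high, group 2 gains, so BTB
Pareto dominates the box (their Proposition 3).

\paragraph{Negatively Informative Tests.} If $\pbar$ is low, the employer and
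group 1 both lose, so the box Pareto dominates BTB (their Proposition 4). If
$\pbar$ is high, group 2 gains (their Proposition 5). BTB is then Pareto
dominant when $p_2\ge p^\circ$, and it hurts the employer otherwise (their
Proposition 6).

\medskip
Anyone who gains from BTB does better than in \emph{every} equilibrium with the
box, as their definition of dominance requires, because the greatest equilibrium
is everyone's favorite. Moreover, all four combinations of gain and loss for the
employer and the worker occur on nonempty open sets of parameters. Since
$0<k<1$, each kind of test can be chosen with strict inequalities. Since
$0<p^*<1$, one can then choose $p_2<p^*<p_1$ and use $\gamma$ to put $\pbar$ on
either side of $p^*$.

\begin{remark}\label{R}
Theorem \ref{T} departs from the printed statements in two ways. First, their
Proposition 2 is worded with the two players' preferences interchanged. Their
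introduction and their calculations agree with the direction given
here.\footnote{For example, take $B=c_H=2$, $w=1$, $c_L=\gamma=1/2$,
$(\phi_0,\phi_1)=(1/4,3/4)$, and $(p_1,p_2)=(7/8,1/8)$. BTB raises the
employer's payoff from $21/64$ to $24/64$. It lowers a group 1 worker's payoff
from $3/8$ to $1/4$ if her cost is low, and from $3/8$ to $0$ if it is high.}
Second, their hypotheses admit three ties at which a strict preference fails.
The employer is indifferent at $p_1=p^*$ in their Corollary 3 and Proposition 2,
and at $p_2=p^\circ$ in their Proposition 6. (Their proofs of these two
propositions allow for this.) Workers are indifferent at $\phi_1=k$ in their
Propositions 2 and 3.
\end{remark}

\section{Discussion and Conclusions}

The proof shows why ignorance can pay. Because $V$ is increasing and convex,
merging pools cannot help the employer unless it raises the overall
qualification rate. With a positively informative test, the qualification rate
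in a pool is $\min\{p,p^*\}$: at any higher rate the employer would accept every
garbled result, and then nobody would qualify. With the box, group 1's potential
above $p^*$ goes unused while group 2 falls short of $p^*$. BTB lets the excess
fill the shortfall. The additional mass of qualified workers is the smaller of
the two, which is $m$, and each of them is worth $a$ to the employer.

\appendix
\section{Proofs}\label{A}

\begin{proof}[Proof of Lemma \ref{L}]
Only unqualified workers produce $\theta=1$, and only qualified workers produce
$\theta=3$. Under any consistent beliefs, the employer therefore rejects the
first result and accepts the second. A worker's payoffs from $q=0$ and $q=1$ are
then the two terms in $v_c(\eta)$, and each is strictly increasing in $\eta$. A
high-cost worker never qualifies, because $c_H>w$, so $x\le p$. For a low-cost
worker of either group, the second term minus the first is $w\Delta(\eta)$.
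Hence all workers are best responding exactly when \eqref{W} holds, and they
then receive $v_c(\eta)$.

The employer's expected payoff is
\[
(B-w)x\,[\phi_1+(1-\phi_1)\eta]-w(1-x)(1-\phi_0)\eta
\;=\;ax+b\eta(x-p^*).
\]
The result $\theta=2$ always has positive probability, so he is sequentially
rational there exactly when $\eta$ maximizes this expression. That is
\eqref{E}. The maximum is $V(x)$, which is strictly increasing because $a,b>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:all}]
Both $\Delta(0)=\phi_1-k$ and $\Delta(1)=\phi_0-k$ are nonzero. So for
$\eta\in\{0,1\}$, \eqref{W} says that $x=p$ if $\Delta(\eta)>0$ and $x=0$
otherwise. Condition \eqref{E} always admits $(0,0)$ and never admits $(0,1)$.
It admits $(p,0)$ exactly when $p<p^*$, and $(p,1)$ exactly when $p>p^*$.

For $0<\eta<1$, \eqref{E} says that $x=p^*$, which requires $p>p^*$. Then
\eqref{W} says that $\Delta(\eta)=0$, and $\Delta$ has a root in $(0,1)$ exactly
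when $k$ lies between $\phi_0$ and $\phi_1$. The ranking follows from Lemma
\ref{L}, since $p>p^*>0$ and $1>\eta_M>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:top}]
If $p<p^*$, then \eqref{E} says that $\eta=0$. The largest $x$ allowed by
\eqref{W} is $p$ if $\phi_1\ge k$, and $0$ otherwise.

Let $p\ge p^*$. If $\phi_0\ge k$, the largest feasible pair, $(p,1)$, is an
equilibrium. Suppose instead that $\phi_0<k$. Any equilibrium other than $(0,0)$
has $x>0$ by \eqref{E}, and hence $\Delta(\eta)\ge0$ by \eqref{W}. If
$\phi_1<k$, then $\Delta<0$ on $[0,1]$, and $(0,0)$ is the unique equilibrium.
If $\phi_1\ge k$, the inequality says that $\eta\le\eta_M$, where
$0\le\eta_M<1$, and \eqref{E} then gives $x\le p^*$. The pair $(p^*,\eta_M)$
attains both bounds, and it is an equilibrium because the employer and low-cost
workers are indifferent there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
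In each entry of Table \ref{Tab}, $\eta$ is constant and $x$ is either $p$ or a
constant. If the test is uninformative, or both potentials are high, or both are
low, the same formula applies at $p_1$, $p_2$, and $\pbar$. Play with the box
then averages to the entry at $\pbar$, which proves the first claim. Now let
$p_2<p^*\le p_1$ and consider the other three tests.

\textsc{Workers.} The hiring rate is $0$ in a low pool. In a high pool it is $1$
or $\eta_M$, depending only on the test, and it is positive unless
$\phi_1=k>\phi_0$. BTB gives everyone group 1's rate if $\pbar$ is high, and
group 2's rate if $\pbar$ is low. Part 1 follows because $v_c$ is strictly
increasing.

\textsc{The Employer.} Applying $V$ to Table \ref{Tab}, his payoff from a pool
is
\[
\Pi(p)=\begin{cases}
ap+b(p-p^*)^+ & \text{if the test is uniformly informative,}\\
ap-a(p-p^*)^+ & \text{if it is positively informative,}\\
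(a+b)(p-p^\circ)\,\mathbf 1[p\ge p^*] & \text{if it is negatively informative,}
\end{cases}
\]
and $G=\Pi(\pbar)-\gamma\Pi(p_1)-(1-\gamma)\Pi(p_2)$. Put $s=\gamma(p_1-p^*)$
and $t=(1-\gamma)(p^*-p_2)$, so that $\pbar-p^*=s-t$. The linear term $ap$
contributes nothing to $G$, while $(p-p^*)^+$ contributes
\[
(s-t)^+-s=-\min\{s,t\}=-m .
\]
This gives the first two rows of part 2. In the third row $\Pi(p_2)=0$. So
$G/(a+b)$ equals $-\gamma(p_1-p^\circ)$ if $\pbar$ is low, and it equals
$(\pbar-p^\circ)-\gamma(p_1-p^\circ)=(1-\gamma)(p_2-p^\circ)$ if $\pbar$ is
high.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Arrow(1973)]{Arrow}
Arrow, Kenneth J. 1973. ``The Theory of Discrimination.'' In
\emph{Discrimination in Labor Markets}, ed. Orley Ashenfelter and Albert Rees.
Princeton University Press.

\bibitem[Aumann and Maschler(1995)]{AM}
Aumann, Robert J., and Michael Maschler. 1995. \emph{Repeated Games with
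Incomplete Information}. MIT Press.

\bibitem[Chambers and Echenique(2021)]{CE}
Chambers, Christopher P., and Federico Echenique. 2021. ``A Characterisation of
`Phelpsian' Statistical Discrimination.'' \emph{Economic Journal} 131.
arXiv:1808.01351.

\bibitem[Coate and Loury(1993)]{CL}
Coate, Stephen, and Glenn C. Loury. 1993. ``Will Affirmative-Action Policies
Eliminate Negative Stereotypes?'' \emph{American Economic Review} 83(5):
1220--1240.

\bibitem[Cooper and John(1988)]{CJ}
Cooper, Russell, and Andrew John. 1988. ``Coordinating Coordination Failures in
Keynesian Models.'' \emph{Quarterly Journal of Economics} 103(3): 441--463.

\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, Emir, and Matthew Gentzkow. 2011. ``Bayesian Persuasion.''
\emph{American Economic Review} 101(6): 2590--2615.

\bibitem[Kreps and Wilson(1982)]{KW}
Kreps, David M., and Robert Wilson. 1982. ``Sequential Equilibria.''
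\emph{Econometrica} 50(4): 863--894.

\bibitem[Milgrom and Roberts(1990)]{MR}
Milgrom, Paul, and John Roberts. 1990. ``Rationalizability, Learning, and
Equilibrium in Games with Strategic Complementarities.'' \emph{Econometrica}
58(6): 1255--1277.

\bibitem[Onuchic(2025)]{Onuchic}
Onuchic, Paula. 2025. ``Recent Contributions to Theories of Discrimination.''
arXiv:2205.05994, version of December 2025.

\bibitem[Patty and Penn(2023)]{PP}
Patty, John W., and Elizabeth Maggie Penn. 2023. ``Ban the Box? Information,
Incentives, and Statistical Discrimination.'' \emph{Quarterly Journal of
Political Science} 18(4): 513--542. arXiv:2208.08348.

\bibitem[Phelps(1972)]{Phelps}
Phelps, Edmund S. 1972. ``The Statistical Theory of Racism and Sexism.''
\emph{American Economic Review} 62(4): 659--661.

\end{thebibliography}
\end{document}
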